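# Counting the singular solutions of nonlocal elliptic problems in plane domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider elliptic equations of order $2m$ in plane domains with nonlocal boundary conditions of Bitsadze–Samarskii type. We compute the number of generalized solutions that are linearly independent modulo $W^{s,p}$, for all real $s\ge 2m$ and $1<p<\infty$, and for Hölder spaces. The nonlocal transformations may be nonlinear at the conjugation points. In particular, we obtain a necessary and sufficient condition for smoothness under homogeneous nonlocal conditions, and we show that a previously announced condition is not necessary.

## 1. Introduction

Consider $Pu=f$ in a plane domain $G$, with boundary conditions $Bu=\phi$ that also involve values of $u$ on curves inside $G$. Solutions may be singular on the finite set $K\subset\partial G$ where different conditions meet.

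**Known results.** Skubachevskii [S1, S2] developed the theory in Kondrat'ev's weighted $L_2$-spaces. He obtained $W^{2,2}$-smoothness criteria for particular problems for the Laplacian [S1, S3].

Gurevich [G1] treated general nonlocal perturbations of the second-order Dirichlet problem. Whether all $W^{1,2}$-solutions lie in $W^{2,2}$ depends on the eigenvalues $z$ of a model problem in the strip $0<\operatorname{Re}z\le1$ (in his notation, $z=i\lambda$).

- If there are none, all solutions are smooth.
- If one of them is improper, some solutions are not.
- In the remaining *border case*, he found criteria for consistent and for "regular" data $\phi$.

The case $\phi=0$ is the second main question of [G1]. There, in the border case, his Condition 4.4 is sufficient. Its necessity was announced in [G0, Theorem 2′], but [G1] proves it only under extra hypotheses (Corollaries 4.2–4.4 and 7.1).

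The strongest smoothness theorem I know is in [G2]. It treats order $2m$ and the passage from $W^{\ell,2}$, $0\le\ell\le 2m-1$, to $W^{2m,2}$. (See also the monograph [G3], whose full text I have not consulted.) Both [G1] and [G2] assume that near $K$ each transformation is a rotation composed with a homothety. Fredholm solvability is known in $W^{k,2}$ [G4] and, for nonlinear transformations, in weighted $L_2$-spaces [G5]. For *local* problems, counts of singular solutions are classical [K, Gr, D].

**What is new.**

1. We give the exact number of singular solutions, rather than a criterion for this number to be zero (Theorems 1 and 5.1).
2. The target space is any $W^{s,p}$ with $s\ge2m$, or a Hölder space. Smoothness holds exactly below a threshold for $s-2/p$ (Corollary 2).
3. The rotation–homothety hypothesis is removed. The nonlinear part of a transformation can change the answer (Example 2).
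4. The homogeneous problem is settled without extra hypotheses, also for the abstract nonlocal operators of [G1] (Theorem 3). The announced necessity of Condition 4.4 is false (Example 1).

The dyadic passage from $L_2$ to $L_p$ follows an idea of Maz'ya and Plamenevskii [MP]. The comparison of polynomial and nonpolynomial solutions goes back to Kondrat'ev [K] and Dauge [D]. Section 3 is a discrete version of known decompositions of Sobolev spaces near a vertex [K, KMR].

## 2. Setting and results

### 2.1. The problem

Let $G\subset\mathbb R^2$ be a bounded Lipschitz domain and $K\subset\partial G$ a set of $N$ *vertices*. The set $\partial G\setminus K$ consists of $N$ open $C^\infty$ arcs $\Gamma_i$. Near each vertex we assume, and fix, $C^\infty$ coordinates in which $G$ is a sector of opening in $(0,2\pi)$. Polar coordinates there are $(r,\omega)$. Each arc has two *ends*, near which it is parametrized by $t=r$.

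All coefficients are complex and $C^\infty$. The operator $P$ has order $2m$ and is properly elliptic on $\overline G$. On $\overline{\Gamma_i}$, the operators $B^0_{i\mu}$, $\mu=1,\dots,m$, of orders $m_{i\mu}\le2m-1$, form a normal system satisfying the Lopatinsky condition.

A **geometric** nonlocal operator is a finite sum
$$B_{i\mu}u=B^0_{i\mu}u+\sum_k\sum_{|\alpha|\le m_{i\mu}}b_{i\mu k\alpha}\cdot(\partial^\alpha u)\circ\Omega_{ik}\quad\text{on }\Gamma_i.\tag{1}$$
Here $\Omega_{ik}:\overline{\Gamma_i}\to\overline G$ is a smooth immersion with $\Omega_{ik}(\Gamma_i)\subset G$. If it maps an end to a vertex, we require, as in [G1, G2], that the curve leave the vertex in a direction interior to the sector.

Call $(s,p)$ *admissible* if $s\ge2m$ and $1<p\le\infty$, with $s\notin\mathbb Z$ when $p=\infty$. We write $W^{s,p}$ for the Sobolev–Slobodetskii space, or the Hölder space if $p=\infty$. We write $\mathrm{Tr}^{h,p}$ for the traces of $W^{h,p}(\mathbb R^2)$ on a curve. Fix an admissible pair and put
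$$X=W^{s,p}(G),\qquad Y^\partial=\prod_{i,\mu}\mathrm{Tr}^{s-m_{i\mu},p}(\Gamma_i),\qquad Y=W^{s-2m,p}(G)\times Y^\partial .$$
Functions and data with this regularity are said to be *of class $(s,p)$*.

As in [G1, G2], we also allow **abstract** operators $B=B^0+B^1+B^2$.

- $B^1$ is a finite sum of nonlocal terms as in (1). In each of them, $\Omega_{ik}$ is defined near one end and maps it to a vertex, and the coefficients are supported near that end.
- $B^2:X\to Y^\partial$ is linear. There are open neighborhoods $O_2\Subset O_1$ of $K$ and a compact set $C\subset G$ such that
$$B^2u=0\ \text{ if }\operatorname{supp}u\subset O_1,\qquad \operatorname{supp}B^2u\subset\overline{O_2}\ \text{ if }u=0\text{ near }C.\tag{2}$$

By (2), $B^2$ extends to $W^{s,p}_{\rm loc}(\overline G\setminus K)$. Cut-off functions put every geometric operator in this form, with $O_2$ as small as we wish. We write
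$$L=(P,B),\qquad A=(P,B^0+B^1).$$

Fix $0\le\ell<s$ and $1<q<\infty$ such that
$$\tau:=\ell-2/q\ <\ \sigma:=s-2/p,$$
and put $n_0=\lfloor\tau\rfloor$, $n=\lfloor\sigma\rfloor$. Following [G2], for a linear subspace $\mathcal D\subset Y$ we define the space of *generalized solutions* by
$$\mathcal E(\mathcal D)=\{u\in W^{\ell,q}(G)\cap W^{s,p}_{\rm loc}(\overline G\setminus K):\ Lu\in\mathcal D\}.$$
In the setting of [G1] these are the usual weak solutions [G1, §3]. The **defect** is
$$\operatorname{def}(\mathcal D)=\dim\ \mathcal E(\mathcal D)/(\mathcal E(\mathcal D)\cap X).$$
It vanishes exactly when all generalized solutions are smooth. For homogeneous conditions, that is, $\mathcal D_0=W^{s-2m,p}(G)\times\{0\}$, we write $\operatorname{def}_0$.

### 2.2. Eigenvalues and Taylor matrices

Let $\Theta$ be the disjoint union of the $N$ infinite sectors. The *model operator* $M=(P_*,B^0_*+B^1_*)$ on $\Theta$ is obtained from $A$ by keeping the principal parts, freezing their coefficients at the vertices, and replacing each curve $\gamma(t)$ of $B^1$ by $t\gamma'(0)$. This is a model operator of the type in [S2, G2], because a linear map of a ray is the restriction of a rotation composed with a homothety.

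A *power function of exponent $z$* is a finite sum $r^z\sum_l\varphi_l(\omega)\log^lr$ on $\Theta$ with smooth $\varphi_l$. Let $\mathcal Z_z$ be the space of those annihilated by $M$. If $\mathcal Z_z\ne0$, then $z$ is an *eigenvalue*, of algebraic multiplicity $\dim\mathcal Z_z$. It is *proper* if every element of $\mathcal Z_z$ is a polynomial in each sector, and *improper* otherwise. For bounded $I\subset\mathbb R$ put
$$\mathcal Z(I)=\bigoplus_{\operatorname{Re}z\in I}\mathcal Z_z,\qquad\kappa(I)=\dim\mathcal Z(I).$$
A real number $\beta$ is *regular* if $\kappa\{\beta\}=0$.

The *weight* of a Taylor monomial of $u$ is its degree. The weight of a monomial of $f$ is its degree plus $2m$, and that of a monomial of $\phi_{i\mu}$ is its degree plus $m_{i\mu}$. Let $J_d$ be the space of Taylor polynomials of $u$ of weight $\le d$ at the vertices. Let $D_d$ be the corresponding space for data, with $f$ expanded at the vertices and $\phi$ at the ends.

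The operator $A$ does not decrease weights, so it induces a block-triangular matrix $\mathsf A_d:J_d\to D_d$. A dot denotes the part of weight exactly $d$. Thus the diagonal block $\dot{\mathsf A}_d:\dot J_d\to\dot D_d$ is $M$ acting on homogeneous polynomials. Put $\iota_d=\dim\dot D_d-\dim\dot J_d$. Then
$$\iota_d=2\,\#\{(i,\mu):m_{i\mu}\le d\}-N\min(d+1,2m)\qquad(d\ge0),$$
and $\iota_d=0$ if $d<0$ or $d\ge2m-1$.

For a geometric operator we need one more matrix. Define two finite sets:
$$K_1=\{\text{images of ends under the }\Omega_{ik}\}\setminus K,\qquad K_2=\{\Omega_{ik}(x):x\in K_1\cap\Gamma_i\}\subset G.$$
The matrix $\mathsf B_d$ takes the Taylor polynomials of degree $\le d$ of a smooth function $v$ at $K\cup K_1\cup K_2$. It returns the Taylor polynomials of weight $\le d$ of $Bv$ at the ends and at $K_1\cap\partial G$. Put
$$c_d=\dim\operatorname{coker}\mathsf B_d,\qquad \dot c_d=\dim\operatorname{coker}\dot{\mathsf B}_d .$$
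Both vanish for $d<0$. Set $\dot c_\sigma=0$ if $\sigma\notin\mathbb Z$.

### 2.3. Main results

**Theorem 1.** *Let $B$ be geometric. Then $\dot c_\sigma\le\kappa\{\sigma\}$. If this inequality is strict, $\operatorname{def}_0=\infty$. Otherwise $\operatorname{def}_0=\delta(\sigma)$, where*
$$\delta(\sigma):=\kappa(\tau,\sigma]+\sum_{\tau<d\le\sigma}\iota_d-c_{\lfloor\sigma\rfloor}+c_{\lfloor\tau\rfloor}.\tag{3}$$

**Corollary 2.** *Let $B$ be geometric. All generalized solutions of $Pu\in W^{s-2m,p}(G)$, $Bu=0$ belong to $W^{s,p}(G)$ if and only if $\delta(\sigma)=0$. Equivalently,*
$$s-2/p<\sigma_*:=\inf\{x>\tau:\delta(x)>0\}\in(\tau,\infty].$$
*In particular, smoothness in $W^{2m,2}$ implies smoothness in $W^{2m,2+\varepsilon}$ and in $W^{2m+\varepsilon,2}$ for some $\varepsilon>0$.*

For geometric operators in the setting of [G1], all three of its cases reduce to the single equation
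$$\kappa(0,1]=c_1-c_0 .$$

For abstract operators and general classes of data, the defect is computed in Theorem 5.1. Here is its consequence for the question of [G1]. Let $m=1$ and $B^0u=u|_{\partial G}$. A datum $\phi$ satisfies the *consistency condition* of [G1] if
$$\int_0^\varepsilon\Big|\sum_e\lambda_e\phi_e'(t)\Big|^2\frac{dt}t<\infty$$
for every vector $(\lambda_e)$, indexed by the ends, that annihilates $\operatorname{ran}\dot{\mathsf A}_1$.

**Theorem 3.** *Let $m=1$, $B^0u=u|_{\partial G}$, and let $B$ be abstract. Suppose that $z=1$ is the only eigenvalue with $0<\operatorname{Re}z\le1$ and that it is proper. The following are equivalent.*

1. *Every $W^{1,2}$-solution of $Pu\in L_2(G)$, $Bu=0$ belongs to $W^{2,2}(G)$.*
2. *Whenever $v\in W^{2,2}(G)$ and $Bv$ vanishes at the ends and outside $\overline{O_2}$, the datum $Bv$ satisfies the consistency condition.*

Without the words "and outside $\overline{O_2}$", statement 2 is Condition 4.4 of [G1].

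## 3. Jets

Let $\Sigma$ be a sector or $\mathbb R^2\setminus\{0\}$. Put $S=\Sigma\cap\{1/2<r<2\}$ and $w^{(\nu)}(y)=w(2^{-\nu}y)$. Fix a partition of unity $\psi_\nu(r)=\psi(2^\nu r)$ with $\psi\in C_0^\infty(1/2,2)$. Statements about germs concern all large $\nu$.

Let $h\ge0$, with $h\notin\mathbb Z$ if $p=\infty$, and put $\eta=h-2/p$. A **jet** is a sequence of polynomials $T_\nu=\sum_{|\alpha|\le\eta}c_{\alpha\nu}y^\alpha$ such that

- $c_{\alpha\nu}$ is independent of $\nu$ if $|\alpha|<\eta$;
- $(c_{\alpha,\nu+1}-c_{\alpha\nu})_\nu\in\ell^p$ if $|\alpha|=\eta$.

Two jets are identified if their coefficients differ by $\ell^p$-sequences. A germ $w$ *has the jet* $(T_\nu)$ if
$$\big(2^{\nu\eta}\|(w-T_\nu)^{(\nu)}\|_{W^{h,p}(S)}\big)_\nu\in\ell^p.\tag{4}$$
Then (4) also holds with $S$ replaced by any fixed wider shell. The germ is *flat* if it has the zero jet.

**Lemma 3.1.** *A germ $w\in W^{h,p}_{\rm loc}(\overline\Sigma\setminus\{0\})$ belongs to $W^{h,p}$ near $0$ if and only if it has a jet. The jet is unique, and every jet occurs. The same holds for $\mathrm{Tr}^{h,p}$, $h\ge1$, on a ray or a line, with polynomials in $t$ and trace norms in (4).*

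*Proof.* Let $[w]$ be the top-order seminorm of $W^{h,p}$. It vanishes exactly on polynomials of degree $<h$. Put
$$e_\nu=[w]_{2^{-\nu}S}=2^{\nu\eta}[w^{(\nu)}]_S.$$

We first show that $w\in W^{h,p}$ near $0$ if and only if $(e_\nu)\in\ell^p$. Necessity is clear. For sufficiency it is enough to prove that $[w]$ is finite near $0$, by Poincaré's inequality and the removability of a point. This is immediate for integer $h$.

Otherwise let $\theta=h-\lfloor h\rfloor$, $v=\nabla^{\lfloor h\rfloor}w$, and $R_j=\Sigma\cap\{2^{-j-1}\le r<2^{-j}\}$. Pairs of points in equal or adjacent rings are controlled by $(e_\nu)$. Let $v_j$ be the mean of $v$ on $R_j$. Both $|v_j-v_{j-1}|$ and the normalized $L_p(R_j)$-norm of $v-v_j$ are at most $C2^{-j(\theta-2/p)}e_j$. Hence, for $\nu'\ge\nu+2$,
$$\Big\|\frac{v(x)-v(y)}{|x-y|^{\theta+2/p}}\Big\|_{L_p(R_\nu\times R_{\nu'})}\le C\sum_{j=\nu}^{\nu'}2^{-(j-\nu)\theta-2(\nu'-j)/p}e_j .$$
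By Hölder's inequality, the right side is in $\ell^p$ as a function of $(\nu,\nu')$. This proves the claim.

If $w$ has a jet, then $(e_\nu)\in\ell^p$, because $\deg T_\nu<h$.

Conversely, let $(e_\nu)\in\ell^p$. Poincaré's inequality gives polynomials $Q_\nu=\sum_{|\alpha|<h}q_{\alpha\nu}y^\alpha$ with $2^{\nu\eta}\|(w-Q_\nu)^{(\nu)}\|_{W^{h,p}(S)}\le Ce_\nu$. Comparison on overlapping shells gives
$$2^{\nu(\eta-|\alpha|)}|q_{\alpha,\nu+1}-q_{\alpha\nu}|\le C(e_\nu+e_{\nu+1}).$$
Now sum geometric series. If $|\alpha|<\eta$, then $q_{\alpha\nu}$ has a limit $q_\alpha$, and $2^{\nu(\eta-|\alpha|)}(q_{\alpha\nu}-q_\alpha)\in\ell^p$. If $|\alpha|>\eta$, then $2^{\nu(\eta-|\alpha|)}q_{\alpha\nu}\in\ell^p$. Replacing the former coefficients by their limits and dropping the latter yields a jet of $w$.

Uniqueness follows from the equivalence of norms on polynomials. A given jet is the jet of $\sum\psi_\nu T_\nu$.

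A trace inherits a jet from any extension. Conversely, suppose that $\phi$, given on the $y_1$-axis or its positive half, has the jet $(T_\nu)$. Extend $(\phi-T_\nu)^{(\nu)}$ to a function $w_\nu^{(\nu)}$ on the annulus, with comparable norm. Then $\sum\psi_\nu\,(T_\nu(y_1)+w_\nu)$ has a jet and extends $\phi$. ∎

**Lemma 3.2.** *Let $w\in W^{s,p}$ have the jet $(T_\nu)$. Let $\gamma$ be a smooth curve in $\overline\Sigma$ with $\gamma(0)=0\ne\gamma'(0)$, let $b$ be smooth, and let $|\alpha|\le m'\le2m-1$. Then the jet of $b\cdot(\partial^\alpha w)\circ\gamma\in\mathrm{Tr}^{s-m',p}$ consists of the Taylor polynomials of degree $\le n-m'$ of $b\cdot(\partial^\alpha T_\nu)\circ\gamma$. The analogous statement holds for $Pw$.*

*Proof.* Extend $w$ to the plane. By uniqueness, this does not change its jet. The curves $2^\nu\gamma(2^{-\nu}t)$ converge in $C^\infty$ to $t\gamma'(0)$, so the trace theorem holds on them uniformly. By (4) on a wider shell, $w-T_\nu$ contributes an $\ell^p$ error. The coefficients of $T_\nu$ are $O(\nu)$, so the Taylor remainder contributes $O(\nu2^{-\nu(n+1-\sigma)})$, which is also in $\ell^p$. The same argument, without traces, applies to $P$. ∎

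If $\sigma\in\mathbb Z$, then $1<p<\infty$, and the coefficients of weight $\sigma$ lie in
$$\mathcal R=\{(c_\nu):(c_{\nu+1}-c_\nu)\in\ell^p\}/\ell^p .$$
This space contains the constants. It also contains $(\nu^\theta)$ for $0<\theta<1-1/p$, so it is infinite-dimensional. Write $\mathcal R=\mathbb C\oplus\mathcal R'$. If $\sigma\notin\mathbb Z$, put $\mathcal R'=0$.

The jet maps $\mathbf j$ at $K$ take $X$ and $Y$ onto
$$\mathbf J=J_n\oplus(\dot J_n\otimes\mathcal R'),\qquad\mathbf D=D_n\oplus(\dot D_n\otimes\mathcal R').$$
By Lemma 3.2,
$$\mathbf j(Au)=\mathbf A\,\mathbf ju\quad(u\in X),\qquad\text{where }\mathbf A=\mathsf A_n\oplus(\dot{\mathsf A}_n\otimes1).\tag{5}$$

## 4. Analysis near the vertices

In this section, functions and data are germs at $K$, regarded as germs on $\Theta$, and $S=\Theta\cap\{1/2<r<2\}$. Put $|u|_\nu=\|u^{(\nu)}\|_{W^{s,p}(S)}$ and $\|u\|_\nu=\|u^{(\nu)}\|_{L_1(S)}$. For $F=(f,\phi)$ put
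$$|F|_\nu=2^{-2m\nu}\|f^{(\nu)}\|_{W^{s-2m,p}(S)}+\sum_{\text{ends},\,\mu}2^{-m_{i\mu}\nu}\|\phi_{i\mu}^{(\nu)}\|_{\mathrm{Tr}^{s-m_{i\mu},p}(1/2,2)} .$$
We identify $f$ with $(f,0)$. A star, as in $|u|_\nu^*$, denotes the sum over all indices within a fixed, sufficiently large distance of $\nu$.

Let $V_\beta$ and $Y_\beta$ consist of the germs with $(2^{\nu\beta}|u|_\nu)\in\ell^p$ and $(2^{\nu\beta}|F|_\nu)\in\ell^p$, respectively. Lemma 3.1 gives three facts.

- $V_\sigma$ and $Y_\sigma$ are the flat germs in $X$ and $Y$.
- For noninteger $\beta<\sigma$, a germ in $X$ (or $Y$) lies in $V_\beta$ (or $Y_\beta$) if and only if its jet has no terms of weight $<\beta$.
- $V_\beta\subset W^{\ell,q}$ for $\beta>\tau$, because $W^{s,p}(S)\subset W^{\ell,q}(S)$.

### 4.1. Quoted results

We use the following classical facts about $(P,B^0)$ and $(P_*,B_*^0)$ away from the vertices [ADN, T]. Here $U'\Subset U$ are relatively open subsets of the closed domain that avoid the vertices. The constants are uniform under $C^\infty$-small changes of the coefficients.

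**(E1) Regularity.** Suppose $u$ is of some admissible class on $U$ and $(Pu,B^0u)$ is of class $(s,p)$ there. Then $u$ is of class $(s,p)$ on $U'$. Its norm there is bounded by a constant times the sum of the norm of the data on $U$ and $\|u\|_{L_1(U)}$.

**(E2) Local regularizer.** For $F$ of class $(s,p)$ supported in $U'$, there is $w$ of class $(s,p)$ supported in $U$ such that $(P,B^0)w-F$ is of class $(s+1,p)$. Both norms are at most $C\|F\|$.

**(E3) Inverse trace theorem.** For $\phi$ of class $(s,p)$ supported in $U'$, there is $w$ supported in $U$ with $B^0w=\phi$ and $\|w\|_{W^{s,p}}\le C\|\phi\|$. (By normality the Cauchy data of $w$ can be taken supported in $\operatorname{supp}\phi$, so $w$ may be cut off.)

We also use the $L_2$-theory of $M$: see [S2, Lemmas 2.1, 2.2 and Theorem 2.1] and [G6, Theorem 2.2 and Lemma 4.3], and also [G2].

**(M1)** $\kappa(I)<\infty$ for bounded $I$.

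**(M2)** Let $F$ be of class $(2m,2)$ and supported in a fixed compact set avoiding the vertices. For each regular $\beta$ there is exactly one solution $u_\beta$ of $Mu=F$ on $\Theta$ with
$$\sum_{\nu\in\mathbb Z}4^{\nu\beta}\|u^{(\nu)}\|^2_{W^{2m,2}(S)}<\infty,$$
and this sum is at most $C\|F\|^2$. For regular $\beta<\beta'$, we have $u_\beta-u_{\beta'}\in\mathcal Z(\beta,\beta')$.

**(M3)** Every element of $\dot D_d$ equals $M\Phi$ for a power function $\Phi$ of exponent $d$.

Fix $\tau<\beta_0<\beta_1<\sigma$ such that $(\tau,\beta_0]$ and $[\beta_1,\sigma)$ consist of regular noninteger numbers. Then $\beta_1+1>\sigma$. We call $\sigma$ **tame** if no improper eigenvalue has real part $\sigma$.

### 4.2. Estimates and solvability

With nonlinear transformations, $A-M$ is not small in the operator norm. Part (b) of the next lemma is the substitute.

**Lemma 4.1.**

(a) *$|Au|_\nu\le C|u|_\nu^*$ and $|u|_\nu\le C(|Au|_\nu^*+\|u\|_\nu^*)$. The same holds for $M$ and all $\nu\in\mathbb Z$. If $u$ is locally of some admissible class and $Mu$ is locally of class $(s,p)$, then so is $u$.*

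(b) *$|(P-P_*)u|_\nu\le C2^{-\nu}|u|_\nu$ and $|(A-M)u|_\nu\le C\big(2^{-\nu}|u|_\nu^*+|P_*u|_\nu^*\big)$.*

(c) *If $\Phi$ is a power function of exponent $z$, then $(A-M)\Phi\in Y_\beta$ for all $\beta<\operatorname{Re}z+1$.*

*Proof.* After dilation by $2^\nu$, the coefficients and curves of $A$ differ from those of $M$ by $O(2^{-\nu})$ in every $C^k$-norm on compact sets. This gives (c) and the first estimates in (a) and (b). It also bounds the contribution of $B^0-B^0_*$ in (b).

The relevant parts of the dilated curves lie in a fixed set $U'\Subset U\Subset\Theta$. Apply (E1) first in the interior, which controls the nonlocal terms, and then up to the boundary. This proves the rest of (a).

For (b), write $u^{(\nu)}=w+v$ on $U$. Here $w$ is the convolution of a fundamental solution of $P_*$ with a cut-off of $P_*u^{(\nu)}$. Then $\|w\|_{W^{s,p}(U)}\le C|P_*u|_\nu^*$ and $P_*v=0$ on $U$. By (E1), every $C^k(U')$-norm of $v$ is at most $C_k|u|_\nu^*$. So in $B^1-B^1_*$, the term $w$ contributes at most $C|P_*u|_\nu^*$ and the term $v$ at most $C2^{-\nu}|u|_\nu^*$. ∎

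**Lemma 4.2.** *Let $\Phi$ be a finite sum of power functions whose exponents have real part $\le\gamma$. If $\operatorname{dist}_{L_1(S)}(\Phi^{(\nu)},J_d)=o(2^{-\nu\gamma})$, then $\Phi\in J_d$. (Here $J_d=0$ for $d<0$.)*

*Proof.* The dilates of $\Phi$ span a finite-dimensional space modulo $J_d$. By analyticity in $r$, the distance is a norm on this space. If the space is nonzero, the dilation $\Psi\mapsto\Psi^{(1)}$ has an eigenfunctional on it, with eigenvalue of modulus $\ge2^{-\gamma}$. This functional does not vanish on the cyclic vector $\Phi$. Hence the distance is at least $c2^{-\nu\gamma}$, a contradiction. ∎

**Lemma 4.3.**

(a) *If $\beta$ is regular and $F\in Y_\beta$, then $Mu=F$ has a solution $u\in V_\beta$.*

(b) *If $\sigma$ is tame and $F$ is flat, then $Mu=F$ has a solution $u\in X\cap V_{\beta_1}$.*

*Proof.* In case (b) put $\beta=\sigma$. Choose $\varepsilon>0$ so that $[\beta-\varepsilon,\beta+\varepsilon]\setminus\{\beta\}$ consists of regular numbers.

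First let $F$ be supported in $\overline S$. Take $w_1$ from (E2) for $(P_*,B^0_*)$. Apply (E2) again to the boundary datum $(0,-B_*^1w_1)$. Choose the resulting $w_2$ supported so close to the sides that $B_*^1w_2=0$. Then $F'=F-M(w_1+w_2)$ has compact support away from the vertices. It is of class $(s+1,p)$, hence of class $(2m,2)$.

Add to $w_1+w_2$ the solutions for $F'$ given by (M2) with the weights $\beta\pm\varepsilon$. By Lemma 4.1(a), we obtain solutions $u^\pm$ of $Mu=F$ with
$$|u^\pm|_j\le C2^{-j(\beta\pm\varepsilon)}\|F\|\quad(j\in\mathbb Z),\qquad u^--u^+\in\mathcal Z\{\beta\}.$$

For general $F$, put $a_\nu=2^{\nu\beta}|F|_\nu$. By dilation, each piece $\psi_\nu F$, $\nu\ge\nu_0$, has solutions $u_\nu^\pm$ with
$$2^{j\beta}|u_\nu^\pm|_j\le C2^{\mp\varepsilon(j-\nu)}a_\nu .$$
Let $Z_\nu=u_\nu^--u_\nu^+$. It vanishes if $\beta$ is regular. Otherwise it is a homogeneous polynomial of degree $\sigma$, and taking $j=\nu$ shows that its coefficients are $O(a_\nu)$.

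Put $u=\sum_{\nu\ge\nu_0}u_\nu^-$ and $T_j=\sum_{\nu_0\le\nu\le j}Z_\nu$. The series converges on every shell, and $Mu=F$ near the vertices. Moreover,
$$u-T_j=\sum_{\nu\le j}u_\nu^++\sum_{\nu>j}u_\nu^-,\qquad 2^{j\beta}|u-T_j|_j\le C\sum_\nu2^{-\varepsilon|j-\nu|}a_\nu\in\ell^p .$$
If $\beta$ is regular, this says $u\in V_\beta$. Otherwise $(T_j)$ is a jet of $u$ containing only terms of degree $\sigma$, and Lemma 3.1 applies. ∎

**Lemma 4.4.** *If $\beta<\sigma$ is regular and $F\in Y_\beta$, there is $u\in V_\beta$ such that $Au-F$ is flat.*

*Proof.* Solve $Mu_1=F$ in $V_\beta$. By Lemma 4.1, $F-Au_1=(f_1,\phi_1)$ with $f_1\in Y_{\beta+1}$ and $(0,\phi_1)\in Y_\beta$. Solve $Mu_2=(0,\phi_1)$ in $V_\beta$. Since $P_*u_2=0$, Lemma 4.1(b) gives
$$F-A(u_1+u_2)=(f_1,0)-(A-M)u_2\in Y_{\beta+1}.\tag{6}$$
Repeat finitely many times, with regular weights increasing by at least $1/2$ at each step. ∎

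### 4.3. Asymptotics

**Lemma 4.5.**

(a) *Let $\beta<\beta'\le\beta+1$ be regular. If $u\in V_\beta$ and $Au\in Y_{\beta'}$, then $u\in\mathcal Z(\beta,\beta')\oplus V_{\beta'}$.*

(b) *If $\sigma$ is tame, $u\in V_{\beta_1}$ and $Au$ is flat, then $u\in X$.*

*Proof.* (a) Lemma 4.1(b) gives first $P_*u\in Y_{\beta'}$ and then $Mu\in Y_{\beta'}$. By Lemma 4.3(a) we may assume $Mu=0$ near the vertices.

Let $\chi$ be a cut-off function with small support, equal to $1$ near the vertices, and let $\varepsilon>0$ be small. By Lemma 4.1(a) for the pair $(2m,2)$, the function $\chi u$ is the solution $u_{\beta-\varepsilon}$ in (M2) for the datum $M(\chi u)$. Hence $\chi u-u_{\beta'+\varepsilon}\in\mathcal Z(\beta,\beta')$. Also $u_{\beta'+\varepsilon}\in V_{\beta'}$ by Lemma 4.1(a). The sum is direct by Lemma 4.2.

(b) Repeat the construction (6) for $F=Au$, using Lemma 4.3(b). The jet of $u_1$ contains only terms of weight $\sigma$, so $Au_1$ and $Mu_1$ have the same jet. Thus $(0,\phi_1)$ is flat, and Lemma 4.3(b) applies a second time. We obtain $u_1,u_2\in X\cap V_{\beta_1}$ with $A(u-u_1-u_2)\in Y_{\beta_1+1}$. By (a), with $\beta'$ slightly larger than $\sigma$,
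$$u-u_1-u_2\in\mathcal Z\{\sigma\}+V_{\beta'}\subset X.\qquad∎$$

**Lemma 4.6.** *Let $u\in W^{\ell,q}$ be locally of class $(s,p)$ away from the vertices, and let $Au\in Y$. Then $u=T+w$ with unique $T\in J_{n_0}$ and $w\in V_{\beta_0}$.*

*Proof.* Uniqueness follows from Lemma 4.2. Since $\|u\|_\nu=O(4^\nu)$ and $|Au|_\nu=O(1)$, Lemma 4.1(a) gives $u\in V_\beta$ for all $\beta<-2$.

Suppose that $u-T\in V_\beta$ with $T\in J_{n_0}$. Let $\beta<\beta'\le\min(\beta+1,\beta_0)$, where $\beta,\beta'$ are regular and noninteger. It suffices to show that $u\in J_{n_0}+V_{\beta'}$.

The datum $A(u-T)$ lies in $Y\cap Y_\beta$. Modulo $Y_{\beta'}$ it is therefore zero or an element of $\dot D_d$ with $\beta<d<\beta'$. Remove this element by (M3) and Lemma 4.1(c), and apply Lemma 4.5(a). We obtain $u-T-\Phi\in V_{\beta'}$, where $\Phi$ is a finite sum of power functions. By the choice of $\beta_0$, the real parts of their exponents are at most some $\gamma$ with $\gamma<\beta'$ and $\gamma\le\tau$.

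Lemma 3.1 for $W^{\ell,q}$, $q<\infty$, gives $\operatorname{dist}_{L_1(S)}(u^{(\nu)},J_{n_0})=o(2^{-\nu\tau})$. So the corresponding distance for $\Phi$ is $o(2^{-\nu\gamma})$. Lemma 4.2 now yields $\Phi\in J_{n_0}$. ∎

### 4.4. Singular germs with flat data

Let $\mathcal N$ be the space of germs $u$ as in Lemma 4.6 for which $Au$ is flat. Put
$$d_0=\kappa(\tau,\sigma]+\dim\ker\mathsf A_{n_0}-\dim\ker\mathsf A_n.\tag{7}$$

**Proposition 4.7.** *The dimension of $\mathcal N/(\mathcal N\cap X)$ is $d_0$ if $\sigma$ is tame, and is infinite otherwise.*

*Proof.* **The tame case.** Write $\mathcal N_\beta=\mathcal N\cap V_\beta$. For $u=T+w\in\mathcal N$ as in Lemma 4.6, we have $AT\in Y_{\beta_0}$, that is, $\mathsf A_{n_0}T=0$. By Lemma 4.4 every such $T$ occurs. Hence
$$\mathcal N/\mathcal N_{\beta_0}\cong\ker\mathsf A_{n_0}.$$

For regular $\beta_0\le\beta<\beta'\le\min(\beta+1,\beta_1)$, Lemma 4.5(a) embeds $\mathcal N_\beta/\mathcal N_{\beta'}$ in $\mathcal Z(\beta,\beta')$. The embedding is onto by Lemmas 4.1(c) and 4.4. Therefore
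$$\dim\mathcal N/\mathcal N_{\beta_1}=\dim\ker\mathsf A_{n_0}+\kappa(\tau,\sigma).$$

By Lemma 4.5(b), $\mathcal N_{\beta_1}\subset X$. By (5), $(\mathcal N\cap X)/\mathcal N_{\beta_1}$ is isomorphic to the image of $\ker\mathsf A_n$ under truncation to degrees $<\sigma$. The kernel of this truncation is $\mathcal Z\{\sigma\}$, because $\sigma$ is tame. So the image has dimension $\dim\ker\mathsf A_n-\kappa\{\sigma\}$. Subtraction gives (7).

**The other case.** Let $z$ be improper with $\operatorname{Re}z=\sigma$. There is a nonpolynomial $\Phi=Q\log r+H\in\mathcal Z_z$, where $Q\in\mathcal Z_z$ is a polynomial and $H$ is homogeneous of degree $z$. Indeed, if some logarithm-free element of $\mathcal Z_z$ is not a polynomial, take it, with $Q=0$. Otherwise note that $r\partial_r-z$ preserves $\mathcal Z_z$ and lowers the degree in $\log r$ by one. So there is $\Phi$ of degree exactly one in $\log r$, and we take $Q=(r\partial_r-z)\Phi$.

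Let $a(x)$ be a nonzero finite linear combination of the functions $|x|^{1+\theta}$, $0<\theta<1-1/p$. Let $\theta$ now denote the largest exponent present. Put
$$u_a=a(\log r)\,Q+a'(\log r)\,H.$$
This germ lies in $V_\beta$ for all $\beta<\sigma$. Taylor's formula at $x_\nu=-\nu\log2$ gives
$$u_a=\big(a(x_\nu)-x_\nu a'(x_\nu)\big)Q+a'(x_\nu)\Phi+E_\nu,\qquad|E_\nu|_\nu^*\le C2^{-\nu\sigma}\nu^{\theta-1}.$$
Since $(\nu^{\theta-1})\in\ell^p$, the datum $Mu_a$ is flat. By Lemma 4.1(b) so is $Au_a$, and thus $u_a\in\mathcal N$.

For the top seminorm of $W^{s,p}$, taken sector by sector, we have $[Q]=0$ and $[\Phi]_{2^{-\nu}S}=[\Phi]_S>0$. Hence $[u_a]_{2^{-\nu}S}\ge c\nu^\theta$ for large $\nu$, and $u_a\notin X$. So the linear map $a\mapsto u_a$ embeds an infinite-dimensional space in $\mathcal N/(\mathcal N\cap X)$. ∎

## 5. The defect for abstract operators

At a point of $\partial G\setminus K$, jets are taken in fixed coordinates that straighten the boundary.

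**Lifting lemma.** *Let $K'\supset K$ be a finite subset of $\partial G$, and let $\phi\in Y^\partial$ be flat at $K'$. Then there is $w\in X$, flat at $K'$, with $B^0w=\phi$ and $B^1w=0$. It can be chosen with support in any prescribed neighborhood of $\operatorname{supp}\phi$.*

*Proof.* Split $\phi$ into a part supported away from $K'$ and dyadic pieces $\psi_\nu\phi$, $\nu\ge\nu_0$, at the points of $K'$. The curves of $B^1$ meet $\partial G$ only at $K$, and near $K$ they lie in strictly smaller sectors.

Lift the first part by (E3) in a neighborhood of its support that misses these curves. Dilate each dyadic piece and lift it by (E3) in a fixed thin neighborhood of the boundary segments, again missing the curves. The constants are uniform in $\nu$, because the dilated boundary operators converge. The sum $w$ satisfies $|w|_\nu\le C|(0,\phi)|_\nu^*$ at each point of $K'$. Hence it is flat there and belongs to $X$. Taking $\nu_0$ large gives the support condition. ∎

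Let $\mathcal F$ be the space of flat data of the form $(f,0)$. For a subspace $\mathcal D$ with $\mathcal F\subset\mathcal D\subset Y$, put
$$\mathbf H(\mathcal D)=\{\mathbf j(F-Lv):\ F=(f,\phi)\in\mathcal D,\ v\in X,\ \operatorname{supp}(\phi-Bv)\subset\overline{O_2}\}.$$

Below, $\chi$ denotes a cut-off function equal to $1$ near $K$. Its support is taken so small that $L(\chi w)=A(\chi w)$ and that this datum is supported in $O_2$. Taking $F=0$ and $v=\chi w$ shows that $\operatorname{ran}\mathbf A\subset\mathbf H(\mathcal D)$.

Write $R|_{n_0}$ for the truncation of a jet to weights $\le n_0$, and define the *obstruction space*
$$\operatorname{Ob}(\mathcal D)=\{R\in\mathbf H(\mathcal D):\ R|_{n_0}\in\operatorname{ran}\mathsf A_{n_0}\}\,/\operatorname{ran}\mathbf A .$$
Its definition involves only functions in $X$.

**Theorem 5.1.** *Let $B$ be abstract and $\mathcal F\subset\mathcal D\subset Y$. If $\sigma$ is not tame, then $\operatorname{def}(\mathcal D)=\infty$. If $\sigma$ is tame, then $d_0\ge0$ and*
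$$\operatorname{def}(\mathcal D)=d_0+\dim\operatorname{Ob}(\mathcal D).$$

*Proof.* **Step 1: globalization.** Let $F_1=(f_1,\phi_1)\in Y$ with $\operatorname{supp}\phi_1\subset\overline{O_2}$. Let $w$ be a germ as in Lemma 4.6 with $Aw-F_1$ flat. We claim that there is $u\in\mathcal E(Y)$ such that $u-w$ is flat and $Lu-F_1\in\mathcal F$.

The boundary datum $\phi_1-B(\chi w)$ is flat and supported in $\overline{O_2}$. Lift it to a function $w'$ supported in $O_1$. Then $B^1w'=B^2w'=0$, so $u=\chi w+w'$ has the required properties.

With $F_1=0$, this shows that every element of $\mathcal N$ is, modulo a flat germ, the germ of an element of $\mathcal E(\mathcal D)$. If $\sigma$ is not tame, Proposition 4.7 finishes the proof.

Now let $\sigma$ be tame. For $u\in\mathcal E(\mathcal D)$ we have $Au=Lu-(0,B^2u)\in Y$. Define
$$\pi(u)=[\mathbf j(Au)]\in\mathbf D/\operatorname{ran}\mathbf A .$$

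**Step 2: the kernel.** By (5) and the surjectivity of $\mathbf j$, $\pi(u)=0$ if and only if the germ of $u$ lies in $X+\mathcal N$. By Step 1,
$$\ker\pi/(\mathcal E(\mathcal D)\cap X)\cong\mathcal N/(\mathcal N\cap X).$$
This space has dimension $d_0$.

**Step 3: the range is $\operatorname{Ob}(\mathcal D)$.** Let $u\in\mathcal E(\mathcal D)$ and $F=Lu$. Write $u=T+w$ as in Lemma 4.6, and put $v=u-\chi w\in X$. Then $F-Lv=A(\chi w)$ is supported in $O_2$ and lies in $Y_{\beta_0}$. So its jet $R$ belongs to $\mathbf H(\mathcal D)$ and satisfies $R|_{n_0}=0$. Moreover $\pi(u)=[R]$.

Conversely, let $R=\mathbf j(F-Lv)$ represent an element of $\operatorname{Ob}(\mathcal D)$. Adding $\chi T$ to $v$, for a suitable $T\in J_{n_0}$, we may assume $R|_{n_0}=0$. Then $F_1=F-Lv\in Y_{\beta_0}$. Lemma 4.4 gives $w\in V_{\beta_0}\subset W^{\ell,q}$ with $Aw-F_1$ flat. Take $u$ from Step 1. Then $L(v+u)\in F+\mathcal F\subset\mathcal D$ and $\pi(v+u)=[R]$. ∎

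**Remark.** Normality of $B^0$, which is not among the standing assumptions of [G2], was used only in Step 1. If $\mathcal D$ contains all flat data, one can take $u=\chi w$ there. Theorem 5.1 then holds without normality.

## 6. Proofs of the main results

### Proof of Theorem 1

Choose $O_2$ with $\overline{O_2}\cap K_1=\varnothing$. Write $\mathsf B_d=(\mathsf B_d',\mathsf B_d'')$, where $\mathsf B_d'$ contains the rows at the ends and $\mathsf B_d''$ the rows at $K_1\cap\partial G$.

The nonlocal terms in $\mathsf B_d''$ involve only interior points. So the Taylor coefficients at $K$ do not enter $\mathsf B_d''$. Those at a point $x\in K_1\cap\partial G$ enter it only through $B^0$ at $x$. By normality, $\dot{\mathsf B}_d''$ is onto. Consequently $\mathsf B_d''$ is onto, and so are the truncations $\ker\mathsf B_{d+1}''\to\ker\mathsf B_d''$.

Let $H_d\subset D_d$ consist of the elements whose boundary part lies in $\mathsf B_d'(\ker\mathsf B_d'')$. Define $\dot H_d\subset\dot D_d$ in the same way from the diagonal blocks. By the preceding paragraph,
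$$\operatorname{codim}H_d=c_d,\quad\operatorname{codim}\dot H_d=\dot c_d,\quad H_d\supset\operatorname{ran}\mathsf A_d,\quad\dot H_d\supset\operatorname{ran}\dot{\mathsf A}_d,$$
and the truncation $H_n\to H_{n_0}$ is onto. It follows that
$$\dim H_d/\operatorname{ran}\mathsf A_d=\dim\ker\mathsf A_d+\sum_{j\le d}\iota_j-c_d,\tag{8}$$
$$\dim\dot H_d/\operatorname{ran}\dot{\mathsf A}_d=\dim\ker\dot{\mathsf A}_d+\iota_d-\dot c_d.\tag{9}$$

We claim that
$$\mathbf H(\mathcal D_0)=H_n\oplus(\dot H_n\otimes\mathcal R').\tag{10}$$
Define $\mathbf B'$ and $\mathbf B''$ from $\mathsf B_n'$ and $\mathsf B_n''$ as in (5). Suppose $v\in X$ has jets $\mathbf T$ at $K\cup K_1\cup K_2$. By Lemma 3.2, $Bv$ has jets $\mathbf B'\mathbf T$ at the ends and $\mathbf B''\mathbf T$ at $K_1\cap\partial G$. If $\operatorname{supp}Bv\subset\overline{O_2}$, then $\mathbf B''\mathbf T=0$. This proves the inclusion "$\subset$".

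Conversely, let $\mathbf B''\mathbf T=0$, and choose $v_0\in X$ with jets $\mathbf T$. The datum $(1-\chi)Bv_0$ is flat at $K'=K\cup(K_1\cap\partial G)$. Lift it to a function $w$ that is flat at $K'$ and vanishes near $C\cup K_2\cup(K_1\cap G)$. By (2), $Bw=Bv_0$ outside $\overline{O_2}$. Thus $v=v_0-w$ has jets $\mathbf T$ and satisfies $\operatorname{supp}Bv\subset\overline{O_2}$. Since the jet of $f$ is arbitrary, (10) follows.

By (5) and (10),
$$\operatorname{Ob}(\mathcal D_0)\cong\ker\Big(\frac{H_n}{\operatorname{ran}\mathsf A_n}\to\frac{H_{n_0}}{\operatorname{ran}\mathsf A_{n_0}}\Big)\ \oplus\ \Big(\frac{\dot H_n}{\operatorname{ran}\dot{\mathsf A}_n}\otimes\mathcal R'\Big).\tag{11}$$

If $\sigma$ is an integer, then $\sigma\ge2m-1$, so $\iota_\sigma=0$. Then (9) gives
$$\dot c_\sigma\le\dim\ker\dot{\mathsf A}_\sigma\le\kappa\{\sigma\}.$$
The first inequality is an equality exactly when the second summand in (11) vanishes. Otherwise that summand is infinite-dimensional. The second inequality is an equality exactly when $\sigma$ is tame.

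If $\sigma\notin\mathbb Z$, the second summand is absent, and tameness means $\kappa\{\sigma\}=0=\dot c_\sigma$.

In both cases, Theorem 5.1 gives $\operatorname{def}_0=\infty$ when $\dot c_\sigma<\kappa\{\sigma\}$. When equality holds, $\sigma$ is tame and only the first summand in (11) remains. The map defining it is onto, so (8) gives
$$\dim\operatorname{Ob}(\mathcal D_0)=\dim\ker\mathsf A_n-\dim\ker\mathsf A_{n_0}+\sum_{n_0<d\le n}\iota_d-c_n+c_{n_0}.$$
Adding (7), we obtain (3). ∎

### Proof of Corollary 2

Formula (3) defines a right-continuous step function on $[\tau,\infty)$ with $\delta(\tau)=0$. Its jump at a noninteger $x$ is $\kappa\{x\}\ge0$.

At an integer $d$, block triangularity gives $c_d-c_{d-1}\le\dot c_d$. So the jump at $d$ is at least $\kappa\{d\}+\iota_d-\dot c_d$, which is nonnegative by (9). Thus $\delta$ is nondecreasing.

The same bounds show that $\delta(\sigma)>0$ whenever $\dot c_\sigma<\kappa\{\sigma\}$. By Theorem 1, $\operatorname{def}_0=0$ if and only if $\delta(\sigma)=0$. By monotonicity and right-continuity, this means $\sigma<\sigma_*$. ∎

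### Proof of Theorem 3

Here $n_0=0$, $n=\sigma=1$, and $\kappa(0,1]=\dim\ker\dot{\mathsf A}_1$. So $d_0=0$ if and only if the truncation $\ker\mathsf A_1\to\ker\mathsf A_0$ is onto.

Let $c_{e\nu}$ be the coefficient of $t$ in the jet of $\phi_e$. By (4), the norms $\|\phi_e'(2^{-\nu}\cdot)-c_{e\nu}\|_{L_2(1/2,2)}$ form an $\ell^2$-sequence. So the consistency integral for $(\lambda_e)$ is finite exactly when $\sum_e\lambda_ec_{e\nu}\in\ell^2$. Hence $\phi$ is consistent if and only if the weight-one part of its jet lies in $\mathbf U=\operatorname{ran}\dot{\mathsf A}_1\otimes\mathcal R$.

Statement 2 therefore says:

$(*)$ every $R\in\mathbf H(\mathcal D_0)$ with $R|_0=0$ belongs to $\mathbf U$.

Assume $(*)$. Each class in $\operatorname{Ob}(\mathcal D_0)$ has a representative with $R|_0=0$, and $\mathbf U\subset\operatorname{ran}\mathbf A$. So $\operatorname{Ob}(\mathcal D_0)=0$. Applying $(*)$ to $R=\mathsf A_1T$ with $T\in\ker\mathsf A_0$ shows that $T$ extends to an element of $\ker\mathsf A_1$. So $d_0=0$, and Theorem 5.1 gives statement 1.

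Conversely, assume statement 1. Then $d_0=0$ and $\operatorname{Ob}(\mathcal D_0)=0$. Any $R$ as in $(*)$ therefore equals $\mathbf A\mathbf T$ with $\mathbf T|_0\in\ker\mathsf A_0$. Subtracting an element of $\ker\mathsf A_1$, we may assume $\mathbf T|_0=0$. Then $R\in\mathbf U$. ∎

## 7. Examples

Let $P=\Delta$ and $K=\{g_1,g_2\}$, and let $\partial G$ be smooth and straight near $K$. We consider $W^{1,2}$-solutions, so $\tau=0$.

**Example 1 (Condition 4.4 of [G1] is not necessary).** Impose
$$u+a\cdot u\circ\Omega=0\ \text{ on }\Gamma_1,\qquad u=0\ \text{ on }\Gamma_2,$$
where $\Omega(\overline{\Gamma_1})\cap K=\varnothing$. Let $a$ vanish near $g_2$ and have a zero of order exactly $k\ge0$ at $g_1$. We consider two positions of the point $\Omega(g_1)$.

- If $\Omega(g_1)\in G$, put $\theta=0$.
- If $\Omega(g_1)\in\Gamma_2$, assume $\operatorname{dist}(\Omega(t),\partial G)\asymp t^\theta$ for an integer $\theta\ge1$.

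The model operator is the Dirichlet problem in two half-planes, so $\kappa(0,\sigma]=2n$. On $\ker\mathsf B_d''$, the Taylor polynomials of $a\cdot v\circ\Omega$ at $g_1$ run through all multiples of $t^{k+\theta}$. So $g_1$ contributes $\min(d+1,k+\theta)$ to $c_d$, while $g_2$ contributes $d+1$. Therefore
$$\sigma_*=\max(1,k+\theta),\qquad\delta(\sigma)=\max(0,\,n+1-\sigma_*).$$
The nonlocal term survives on $\ker\dot{\mathsf B}''_n$ exactly when $k=0$ and $\theta\le1$. So the defect is infinite exactly when $\sigma$ is an integer, $k=0$ and $\theta\le1$.

Take $(k,\theta)=(1,1)$ or $(0,2)$. Then $\sigma_*=2$, so every solution with $f\in L_2$ lies in $W^{2,2}$. But choose $v$ vanishing near $K$, with $v\circ\Omega=t^{1-k}$ near $g_1$. Then $Bv$ vanishes at the ends and is not consistent. Thus Condition 4.4 fails although smoothness holds. This disproves part 2 of Theorem 2′ in the announcement [G0]. (A term with zero coefficient makes $K$ a single orbit, as assumed there.) It does not contradict the theorems proved in [G1].

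**Example 2 (nonlinear terms matter).** Let $G=\{y_1>0\}$ near $g_1=0$, and let $e\ge2$ be an integer. Let $\zeta$ be a cut-off function with small support, equal to $1$ near $0$. For small $t>0$ impose
$$u(0,-t)+\zeta(t)\big[u(t+t^e,0)-u(t,0)\big]=0,$$
and impose $u=0$ on the rest of the boundary.

The Taylor polynomials of the bracket run through all multiples of $t^e$. The computation of Example 1 gives $\sigma_*=e$. If the transformations are replaced by their linear parts, the problem becomes the Dirichlet problem, for which $\sigma_*=\infty$.

**Example 3 (the model problem of [G1]).** Impose
$$u+b_1\,u\circ\Omega_1+a\,u\circ\Omega=0\ \text{ on }\Gamma_1,\qquad u+b_2\,u\circ\Omega_2=0\ \text{ on }\Gamma_2 .$$
The coefficients are real, $\Omega_i$ rotates $\Gamma_i$ inward by $\pi/2$ near each vertex, and $x_j=\Omega(g_j)\notin K$. Consider the border case
$$(b_1+b_2)(g_1)=0,\qquad(b_1+b_2)(g_2)\notin(-2,0].$$
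Then $\kappa(0,1]=1$ [G1, §7]. So $W^{2,2}$-smoothness holds if and only if $c_1=c_0+1$.

A relation among the rows of $\mathsf B_1$ must cancel the gradients of $v$ at $g_1$ and $g_2$. Up to a factor, the only combination of the weight-one rows at the ends that does so is
$$\Lambda(v)=(\partial_tb_1+\partial_tb_2)(g_1)\,v(g_1)+\partial_t(a\cdot v\circ\Omega)(g_1).$$
Hence smoothness holds if and only if $\Lambda$ is a linear combination of the following functionals:

- the four values of $Bv$ at the ends;
- $Bv(x_2)$, if $x_2\in\partial G$;
- $Bv(x_1)$ and its tangential derivative, if $x_1\in\partial G$.

This decides the question for every position of the curve $\Omega(\Gamma_1)$, whereas [G1, Corollary 7.1] treats three special configurations.
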